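\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\artanh}{artanh}

\title{A Short Proof of the Entropy Power Inequality and Mrs.\ Gerber's Lemma for Groups of Order $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
How small can the entropy of a sum of two independent random variables be, given the entropies of the summands? Jog and Anantharam answered this question for groups of order $2^n$, and showed that the answer is convex in each of the two entropies. We give a short, self-contained proof of their theorem. The main step is to show that the claimed minimum is a subadditive function of the pair of entropies. This takes two applications of Jensen's inequality, and the convexity they need is read off from one power series with positive coefficients. The same series gives Mrs.\ Gerber's Lemma. A single induction then covers every group of order $2^n$, abelian or not.
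\end{abstract}

\section{Introduction}

The Entropy Power Inequality (EPI) of Shannon \cite{shannon} and Stam \cite{stam} gives the least differential entropy of a sum of independent real random variables in terms of the differential entropies of the summands. Its binary counterpart goes back to Wyner and Ziv \cite{wz}, whose result is called Mrs.\ Gerber's Lemma (MGL), and to Shamai and Wyner \cite{sw}. Witsenhausen \cite{wit} extended MGL to other binary channels, and Cheng \cite{cheng} generalized it and shortened its proof. Lower bounds on the entropy of a sum are also known for torsion-free groups \cite{tao}, for the integers \cite{hat} and for compact groups \cite{gksw}.
\smallskip

For a finite group $G$, Jog and Anantharam \cite{ja12} introduced the function
\begin{equation}
f_G(x,y)=\min_{H(X)=x,\ H(Y)=y}H(X+Y),\qquad 0\le x,y\le\log_2|G|,
\end{equation}
where $X$ and $Y$ are independent and $G$-valued. We measure entropy in bits, and we write the group operation as $+$ without assuming that it is commutative. Let $h$ be the binary entropy function, let $h^{-1}:[0,1]\to[0,\frac12]$ be its inverse, and let $p\star q=p(1-q)+q(1-p)$. On $\mathbb Z_2$ the entropy determines the distribution up to a translation, so $H(X+Y)=f(H(X),H(Y))$, where
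\begin{equation}
f(x,y)=h\big(h^{-1}(x)\star h^{-1}(y)\big).
\end{equation}
MGL says that $f$ is convex in each variable. Extend $f$ to $[0,\infty)^2$ by
\begin{equation}\label{defF}
F(x,y)=\begin{cases}k+f(x-k,y-k),&\text{if } k\le x,y\le k+1\text{ for an integer }k\ge0,\\ \max(x,y),&\text{otherwise.}\end{cases}
\end{equation}
Since $f(u,0)=u$ and $f(u,1)=1$, the two expressions agree on the boundary of each square $[k,k+1]^2$. Thus $F$ is well defined and continuous.
\smallskip

The main theorem of \cite{ja12} is that $f_G=F$ on $[0,n]^2$ for every abelian group of order $2^n$, so that MGL holds for these groups. The journal version \cite{ja14} treats all groups of order $2^n$. The proof in \cite{ja12} rests on the fact that $\partial f/\partial x$ decreases along rays from the origin. This is established in a long appendix, which ends by examining a fifth derivative with the help of two computer-generated Sturm sequences. From it the authors deduce that $f$ is concave along rays and that its gradient is injective in the open square. They then solve two minimization problems for $\mathbb Z_4$, and use further case analyses to pass to $\mathbb Z_{2^n}$ and to direct sums.
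\smallskip

We replace all of these steps by the subadditivity of $F$, which we prove directly. The idea is to parametrize each level curve of $f$ by the fraction $\theta$ of the total noise that is carried by $X$. The two coordinates of the resulting point are concave in $\theta$ and convex in the level, and these two facts imply subadditivity. No minimization problem has to be solved, and we do not need MGL or any lemma of \cite{ja12} as an input.
\smallskip

Two parts of the argument are borrowed. The decomposition into cosets and the extremal distributions in Section~\ref{sec:groups} are those of \cite{ja12}. The proof in Section~\ref{sec:sub} is modelled on the usual proof of Mulholland's generalization of Minkowski's inequality \cite{mul}. That result gives conditions on $\psi$ under which $\psi^{-1}(\psi(x)+\psi(y))$ is subadditive; see \cite{tardiff,jm} for a variant with a condition on $\psi'$, similar in type to the one we verify. The function $f$ has this form, and we adapt the argument to allow a carry from one square in \eqref{defF} to the next.
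\smallskip

Section~\ref{sec:prelim} contains the only calculus in the paper. Section~\ref{sec:sub} proves that $F$ is subadditive, and Section~\ref{sec:groups} proves the theorem. In Section~\ref{sec:ext} we recover the extensions given in \cite{ja12}.

\section{Preliminary Inequalities}\label{sec:prelim}

Define an increasing bijection $\varphi:[0,\infty)\to[0,1)$ by
$$\varphi(t)=h\left(\frac{1-e^{-t}}{2}\right).$$
The identity $1-2(p\star q)=(1-2p)(1-2q)$ gives
\begin{equation}\label{add}
f(\varphi(s),\varphi(t))=\varphi(s+t).
\end{equation}

\begin{lemma}\label{key}
The function $\varphi$ is concave. For $0\le\theta\le1$ and $c\ge0$, the function $z\mapsto\varphi\big(\theta\varphi^{-1}(z)+c\big)$ is convex on $[0,1)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{key}]
Let $t>0$ and $\rho=e^{-t}$. Then $\varphi'(t)=\rho\artanh(\rho)/\ln2>0$, and taking the logarithmic derivative gives
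$$\kappa(t):=-\frac{\varphi''(t)}{\varphi'(t)}=1+\frac1{S(t)},\qquad\text{where}\quad S(t)=(1-\rho^2)\,\frac{\artanh\rho}{\rho}.$$
In particular $\kappa>0$, so $\varphi$ is concave. Multiplying the series $\artanh(\rho)/\rho=\sum_{j\ge0}\rho^{2j}/(2j+1)$ by $1-\rho^2$, we find
\begin{equation}\label{series}
S(t)=1-\sum_{j\ge1}a_j\rho^{2j}=\sum_{j\ge1}a_j\big(1-e^{-2jt}\big),\qquad a_j=\frac1{2j-1}-\frac1{2j+1}>0,
\end{equation}
because the $a_j$ sum to $1$. Each function $1-e^{-2jt}$ is increasing, is concave, and vanishes at $0$. Hence $S(t)$ increases and $S(t)/t$ decreases. It follows that
\begin{equation}\label{mono}
\kappa(t)\ \text{ decreases}\qquad\text{and}\qquad t\kappa(t)=t+\frac{t}{S(t)}\ \text{ increases.}
\end{equation}

The function in the lemma is continuous, and it is constant if $\theta=0$. If $\theta>0$, its derivative at $z=\varphi(t)$ is $\theta\varphi'(\theta t+c)/\varphi'(t)$. This is nondecreasing in $t$, since
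$$\frac{d}{dt}\ln\frac{\varphi'(\theta t+c)}{\varphi'(t)}=\kappa(t)-\theta\kappa(\theta t+c)\ \ge\ \kappa(t)-\theta\kappa(\theta t)\ \ge\ 0,$$
where the two inequalities are the two halves of \eqref{mono}.
\end{proof}

\begin{remark}
By \eqref{add}, the case $\theta=1$ is MGL. The case $c=0$ is the one used in Section~\ref{sec:sub}.
\end{remark}

\begin{lemma}\label{sepconvex}
$F$ is nondecreasing and convex in each variable when the other is fixed.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sepconvex}]
By symmetry it is enough to fix $y$. Write $y=k+\varphi(c)$ with $k=\lfloor y\rfloor$. Then
$$F(x,y)=\begin{cases}y,&0\le x\le k,\\ k+\varphi\big(\varphi^{-1}(x-k)+c\big),&k\le x<k+1,\\ x,&k+1\le x.\end{cases}$$
The middle piece is convex by Lemma~\ref{key}. Its slope at $x=k+\varphi(t)$ is $\varphi'(t+c)/\varphi'(t)$, which lies in $[0,1]$ because $\varphi$ is increasing and concave. The outer pieces have slopes $0$ and $1$, and $F$ is continuous, so the lemma follows.
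\end{proof}

\section{Subadditivity of $F$}\label{sec:sub}

For $0\le\theta\le1$ put
$$g_\theta(z)=\varphi\big(\theta\varphi^{-1}(z)\big)\quad\text{for }0\le z<1,\qquad g_\theta(1)=1.$$
These functions have three properties.
\begin{itemize}
\item[(a)] $g_\theta$ is convex on $[0,1]$, with $g_\theta(0)=0$ and $g_\theta(1)=1$.
\item[(b)] For $z<1$, $g_\theta(z)$ is concave in $\theta$.
\item[(c)] For $z<1$, $f\big(g_\theta(z),g_{1-\theta}(z)\big)=z$.
\end{itemize}
Properties (a) and (b) come from Lemma~\ref{key}; the value at $z=1$ preserves convexity because $g_\theta\le1$ on $[0,1)$. Property (c) is \eqref{add}.

\begin{lemma}\label{subadd}
For all $x_1,x_2,y_1,y_2\ge0$,
$$F(x_1+x_2,\,y_1+y_2)\le F(x_1,y_1)+F(x_2,y_2).$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{subadd}]
We begin by describing the points at which $F$ takes a given value.

\begin{claim}\label{level}
Suppose $F(x,y)=k+z$, with $k$ an integer and $0\le z<1$. Then there is $\theta\in[0,1]$ such that $x\le k+g_\theta(z)$ and $y\le k+g_{1-\theta}(z)$.
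\end{claim}

\begin{proof}[Proof of Claim \ref{level}]
Let $m=\lfloor\max(x,y)\rfloor$, and write $\max(x-m,0)=\varphi(s)$ and $\max(y-m,0)=\varphi(t)$. By \eqref{defF} and \eqref{add}, $F(x,y)=m+\varphi(s+t)$. Thus $k=m$ and $z=\varphi(s+t)$, and any $\theta\in[0,1]$ with $\theta(s+t)=s$ will do.
\end{proof}

For $i=1,2$, write $F(x_i,y_i)=k_i+z_i$ as in the claim, and let $\theta_i$ be the corresponding parameter. Write
$$z_1+z_2=\varepsilon+z,\qquad\text{with }\varepsilon\in\{0,1\}\text{ and }0\le z<1.$$
If $\varepsilon=0$ then $0\le z_1\le z$, and if $\varepsilon=1$ then $z\le z_1\le1$. In both cases $z_1$ lies between $z$ and $\varepsilon$. So for some $\lambda\in[0,1]$ we have
\begin{equation}\label{mix}
z_1=\lambda z+(1-\lambda)\varepsilon,\qquad\text{and therefore}\qquad z_2=(1-\lambda)z+\lambda\varepsilon.
\end{equation}
Set $k=k_1+k_2+\varepsilon$ and $\theta=\lambda\theta_1+(1-\lambda)\theta_2$. Then
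\begin{align}
x_1+x_2&\le k_1+k_2+g_{\theta_1}(z_1)+g_{\theta_2}(z_2)\label{s1}\\
&\le k+\lambda g_{\theta_1}(z)+(1-\lambda)g_{\theta_2}(z)\label{s2}\\
&\le k+g_\theta(z).\label{s3}
\end{align}
Here \eqref{s1} is Claim~\ref{level}, \eqref{s2} is (a) applied to \eqref{mix}, and \eqref{s3} is (b). The same three lines with $1-\theta_i$ in place of $\theta_i$ give $y_1+y_2\le k+g_{1-\theta}(z)$. By the monotonicity of $F$ and (c),
$$F(x_1+x_2,y_1+y_2)\le F\big(k+g_\theta(z),\,k+g_{1-\theta}(z)\big)=k+z,$$
and $k+z=F(x_1,y_1)+F(x_2,y_2)$.
\end{proof}

\section{An EPI and MGL for groups of order $2^n$}\label{sec:groups}

We need only the standard facts that a group of order $2^n$ with $n\ge1$ has a subgroup of index $2$, and that every subgroup of index $2$ is normal.

\begin{theorem}[Jog and Anantharam]\label{main}
If $G$ is a group of order $2^n$, $n\ge1$, then $f_G(x,y)=F(x,y)$ for all $0\le x,y\le n$.
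\end{theorem}

Together with Lemma~\ref{sepconvex}, this gives the generalized MGL.

\begin{corollary}
For such a group, $f_G$ is convex in each variable when the other is fixed.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the lower bound, and then show that it is attained.

\begin{claim}\label{lower}
$H(X+Y)\ge F(H(X),H(Y))$ for all independent $G$-valued $X$ and $Y$.
\end{claim}

\begin{proof}[Proof of Claim \ref{lower}]
We use induction on $n$. For $n=1$ there is equality. For $n\ge2$, take a subgroup $N$ of index $2$, and let $A$ and $B$ be the images of $X$ and $Y$ in $G/N\cong\mathbb Z_2$.

Conditioned on $A=a$ and $B=b$, the variables $X$ and $Y$ are still independent. Translating $X$ on the left and $Y$ on the right moves both into $N$, and changes none of the entropies of $X$, $Y$ and $X+Y$. The induction hypothesis therefore applies to these conditional distributions. Since $A+B$ is a function of $X+Y$,
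\begin{align}
H(X+Y)&=H(A+B)+H(X+Y\mid A+B)\nonumber\\
&\ge F(H(A),H(B))+H(X+Y\mid A,B)\label{c1}\\
&\ge F(H(A),H(B))+\sum_{a,b}P(A=a)P(B=b)\,F\big(H(X|A=a),H(Y|B=b)\big)\label{c2}\\
&\ge F(H(A),H(B))+F\big(H(X|A),H(Y|B)\big)\label{c3}\\
&\ge F(H(X),H(Y)).\label{c4}
\end{align}
In \eqref{c1} we used the case $n=1$ and the fact that conditioning does not increase entropy. Inequality \eqref{c2} is the induction hypothesis, and \eqref{c3} is Lemma~\ref{sepconvex} applied in each variable in turn. Finally, \eqref{c4} is Lemma~\ref{subadd}, because $H(A)+H(X|A)=H(X)$ and $H(B)+H(Y|B)=H(Y)$.
\end{proof}

Now fix subgroups $G_0\subset G_1\subset\dots\subset G_n=G$ with $|G_k|=2^k$. For $x=k+h(p)$, with $0\le k<n$ and $0\le p\le\frac12$, let $\nu_x$ be the distribution that spreads mass $1-p$ uniformly over $G_k$ and mass $p$ uniformly over $G_{k+1}\setminus G_k$. Its entropy is $x$. For an integer $x$ it is uniform on $G_x$, whichever representation of $x$ is used.

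\begin{claim}\label{attain}
If $X\sim\nu_x$ and $Y\sim\nu_y$ are independent, then $X+Y\sim\nu_{F(x,y)}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{attain}]
Suppose $x=k+h(p)$ and $y=k+h(q)$ with the same $k$. Then $X+Y$ is uniform on each of the two cosets of $G_k$ in $G_{k+1}$, and it falls outside $G_k$ with probability $p\star q$. This is the distribution $\nu_{F(x,y)}$.

Otherwise some integer $k$ lies strictly between $x$ and $y$. Then $\nu_{\min(x,y)}$ is supported on $G_k$, while $\nu_{\max(x,y)}$ is invariant under left and right translations by $G_k$. Hence $X+Y\sim\nu_{\max(x,y)}=\nu_{F(x,y)}$.
\end{proof}

Claim~\ref{lower} gives $f_G\ge F$, and Claim~\ref{attain} gives $f_G\le F$.
\end{proof}

\section{Extensions}\label{sec:ext}

The remaining results of \cite{ja12} follow as they do there. We include the brief arguments. Throughout, $G$ has order $2^n$.

\subsection{Conditional and vector forms}

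\begin{corollary}\label{vector}
Let $X^m=(X_1,\dots,X_m)$ take values in $G^m$, and let $U$ be any random variable. Let $Z_1,\dots,Z_m$ be i.i.d.\ on $G$ and independent of $(X^m,U)$, and put $Y_i=X_i+Z_i$. Then
$$\tfrac1m H(Y^m|U)\ge F\big(\tfrac1m H(X^m|U),\,H(Z_1)\big).$$
\end{corollary}

\begin{proof}[Proof of Corollary \ref{vector}]
Conditioning on $(X^{i-1},Z^{i-1})$, which determines $Y^{i-1}$, and then applying Theorem~\ref{main} and Jensen's inequality, we get
$$H(Y_i|U,Y^{i-1})\ge H(Y_i|U,X^{i-1})\ge F\big(H(X_i|U,X^{i-1}),H(Z_1)\big).$$
Average over $i$, and use the chain rule and the convexity of $F$ in its first variable.
\end{proof}

\subsection{Sums of several random variables}

\begin{corollary}\label{several}
Let $m\ge2$ and $x_1,\dots,x_m\in[0,n]$. The minimum of $H(X_1+\dots+X_m)$ over independent $G$-valued random variables with $H(X_i)=x_i$ is
$$F\big(x_1,F(x_2,\dots,F(x_{m-1},x_m)\dots)\big),$$
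and it is convex in each $x_i$ when the others are fixed.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{several}]
The lower bound follows by iterating Claim~\ref{lower}, since $F$ is nondecreasing. By Claim~\ref{attain} it is attained when $X_i\sim\nu_{x_i}$. That claim also shows that the distributions $\nu_x$ commute under convolution, so the minimum is symmetric in the $x_i$. It is convex in $x_1$ by Lemma~\ref{sepconvex}.
\end{proof}

\end{document}
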